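\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\SR}{\mathbb{S}^2\times\mathbb{R}}
\newcommand{\MR}{\mathbb{M}^2(\varepsilon)\times\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\adj}{\widehat{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
\rule{15cm}{1.5pt}\vspace{0.5cm}

{\Large\bf Short proofs of the Liebmann and Hilbert theorems\\[2mm]
in $\HR$ and $\SR$}\\[4mm]
Claude. Autonomous unpublished manuscript\\[1mm]
\rule{15cm}{1.5pt}
\end{center}

\begin{abstract}
We give direct proofs of two theorems of Aledo, Espinar and G\'alvez on complete
surfaces of constant curvature $K$. The uniqueness of such a surface for $K>0$ in
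$\HR$, and for $K>1$ in $\SR$, is obtained by applying the maximum principle to one
function. Non-existence for $K<-1$ is obtained from the Gauss--Bonnet formula on
squares of asymptotic curves. In $\SR$ the second argument works for every $K<0$.
\end{abstract}

\section{Introduction.}

A complete surface of constant curvature $K\neq0$ in $\R^3$ is a round sphere:
Liebmann proved this for $K>0$, and Hilbert ruled out $K<0$. Aledo, Espinar and
G\'alvez \cite{AEG1} found the counterparts of both facts in product spaces. Their
Liebmann type theorem says that for each $K>0$ in $\HR$, and each $K>1$ in $\SR$,
there is exactly one complete surface of constant curvature $K$ up to congruence, and
that it is rotational. Their Hilbert type theorem says that neither space contains a
complete surface of constant curvature $K<-1$.

Both proofs in \cite{AEG1} deform the induced metric to $A=I+c\,dh^2$, where $h$ is
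the height and $c$ a suitable constant, and compute the connection of $A$ to show that
$(A,II)$ is a Codazzi pair. For positive curvature, the theory of these pairs
\cite{Mi} gives a quadratic differential which is holomorphic for the conformal
structure of $II$, and so vanishes on a sphere. For negative curvature, one computes
the curvature of $A$ and quotes a theorem of Wissler \cite{Wi}, which is an abstract
form of Hilbert's theorem. Albujer and Al\'{\i}as \cite{AA} later put these
computations in tensorial form for a Lorentzian product, again concluding with
Wissler's theorem. The more general uniqueness theorems for spheres in
\cite{AEG3,GM} rest on a local analysis of zeros and the Poincar\'e--Hopf theorem.

Our aim is to prove both theorems with less. We use no Codazzi pairs, conformal
structures, index arguments or analyticity, we compute neither the connection nor the
curvature of $A$, and we quote no version of the Liebmann or Hilbert theorems.

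Section 2 recalls the structure equations and the maximum principle. In Section 3 the
rotational spheres of \cite{AEG1} are written down by one global formula.

Section 4 contains the Liebmann type theorem. We show that a function $P=h+g(\nu)$,
where $\nu$ is the vertical component of the normal, is constant. Functions of this
kind are a known tool for height estimates of graphs, see \cite{Ro} and, for the
present surfaces, \cite{AEG2}. The relation $P=\mathrm{const}$ itself appears in
\cite{AEG1}, as a consequence of the vanishing of the holomorphic differential. Our
observation is that the strong maximum principle gives it directly on a closed
surface, although $\nu$ changes sign.

Section 5 contains the Hilbert type theorem. We follow Hilbert's plan \cite{Hi} of
bounding the area by means of the asymptotic net, and we normalize the net with the
metric $A$ of \cite{AEG1}. The new step is to apply Gauss--Bonnet to the
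\emph{induced} metric: the error term is then controlled by the derivative of the area.

The same computations answer two questions about $\SR$ raised in the 2005 preprint
version of \cite{AEG1}: there is no complete surface of constant curvature
$K\in[-1,0)$, and the slices are the only ones with $K\in(0,1]$.

\section{Preliminaries.}

For $\eps=\pm1$, give $\R^4$ the metric $\eps\,dx_1^2+dx_2^2+dx_3^2+dx_4^2$ and put
\[
\MR=\{x\in\R^4:\ \eps x_1^2+x_2^2+x_3^2=\eps\},
\]
with $x_1>0$ if $\eps=-1$. This is $\SR$ for $\eps=1$ and $\HR$ for $\eps=-1$. The
vertical field $\xi=\partial/\partial x_4$ is parallel.

Surfaces are smooth, connected and without boundary. Let $\psi:\Sigma\to\MR$ be an
immersion with induced metric $I=\ip{\cdot}{\cdot}$, connection $\nabla$ and constant
Gaussian curvature $K$. Let $N$ be a unit normal and $S$ its shape operator, so that
$-SX$ is the ambient covariant derivative of $N$ along $X$. We write
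\[
h=x_4\circ\psi,\qquad T=\nabla h,\qquad \nu=\ip{N}{\xi},\qquad D=\det S .
\]
Since $\xi=T+\nu N$ is a parallel unit field,
\begin{equation}\label{T}
|T|^2+\nu^2=1,\qquad \nabla_XT=\nu\,SX,\qquad \nabla\nu=-ST .
\end{equation}
The Gauss and Codazzi equations (see \cite{Da}) are
\begin{gather}
D=K-\eps\nu^2=K-\eps+\eps|T|^2,\label{gauss}\\
(\nabla_XS)Y-(\nabla_YS)X=\eps\nu\,\big(\ip{T}{Y}X-\ip{T}{X}Y\big).\label{codazzi}
\end{gather}

We use E.~Hopf's strong maximum principle in the following form. \emph{Let $B$ be a
smooth field of positive definite symmetric endomorphisms on a connected open set
$U\subset\Sigma$, and let $f$ be a smooth function with
$|\dv(B\nabla f)|\le C|\nabla f|$ on $U$ for some constant $C$. If $f$ attains its
maximum in $U$, then it is constant on $U$.} This is \cite[Theorem 3.5]{GT}, since $f$
solves $\dv(B\nabla f)+\ip{b}{\nabla f}=0$ for a bounded vector field $b$, and no
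continuity of $b$ is required there.

\section{The revolution spheres of constant curvature.}

Let $K>\max\{0,\eps\}$ and $\lambda=\sqrt{K-\eps}$. The function
$\rho(z)=\sqrt{\lambda^2+\eps z^2}$ is smooth and positive on $[-1,1]$, because
$\rho^2$ lies between $K-\eps$ and $K$. On the unit sphere $x^2+y^2+z^2=1$ define
\begin{equation}\label{model}
\psi_K(x,y,z)=\frac1{\sqrt K}\left(\rho(z),\ x,\ y,\ \int_0^z\frac{\lambda\,ds}{\rho(s)}\right).
\end{equation}
As $\eps\rho^2+x^2+y^2=\eps K$, this map takes values in $\MR$. It is injective, its
last coordinate being strictly increasing in $z$. As
$\eps\rho'^2+\lambda^2/\rho^2=1$, it induces the metric $(dx^2+dy^2+dz^2)/K$. Its image
$\Sigma_K$ is therefore an embedded sphere of constant curvature $K$, invariant under
the rotations of the $(x_2,x_3)$-plane.

\section{The Liebmann type theorem.}

Let $\adj=(\tr S)\,\mathrm{Id}-S$. This operator has the eigenvectors of $S$ with the
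two eigenvalues interchanged, and $\adj S=D\,\mathrm{Id}$. We write $S-\lambda$ for
$S-\lambda\,\mathrm{Id}$.

\begin{lemma}\label{lem:div}
Suppose that $K\ge\eps$, and let $\lambda=\sqrt{K-\eps}$ and $V=(\adj-\lambda)T$. Then
\[
\dv V=\nu\det(S-\lambda),\qquad (S-\lambda)V=\det(S-\lambda)\,T .
\]
\end{lemma}

\begin{proof}
Taking the trace in $X$ in \eqref{codazzi} gives $\dv S-\nabla\tr S=\eps\nu T$, that
is, $\dv\adj=-\eps\nu T$. By \eqref{T} and \eqref{gauss},
\[
\dv V=-\eps\nu|T|^2+2\nu D-\lambda\nu\tr S
=\nu\,(D-\lambda\tr S+\lambda^2)=\nu\det(S-\lambda).
\]
The second formula holds because
$(S-\lambda)(\adj-\lambda)=(D-\lambda\tr S+\lambda^2)\,\mathrm{Id}$.
\end{proof}

\begin{theorem}\label{liebmann}
Let $K>0$ if $\eps=-1$, and $K>1$ if $\eps=1$. Up to isometries of $\MR$, the
rotational sphere $\Sigma_K$ is the only complete surface of constant Gaussian
curvature $K$. More precisely, every complete immersion $\psi:\Sigma\to\MR$ of
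constant curvature $K$ is an embedding onto a surface congruent to $\Sigma_K$.
\end{theorem}

\begin{proof}
By the Bonnet--Myers theorem $\Sigma$ is compact. By \eqref{gauss} we have $D>0$, so
there is a global unit normal for which $S$ and $\adj$ are positive definite. Consider
\[
P=h+\int_0^\nu\frac{\lambda\,ds}{K-\eps s^2}.
\]
By \eqref{T}, $\nabla P=T-(\lambda/D)\,ST$, and so $\adj\,\nabla P=V$. Lemma
\ref{lem:div} then gives
\begin{equation}\label{ineq}
|T|\,\big|\dv(\adj\,\nabla P)\big|\le\|S-\lambda\|\,\big|\adj\,\nabla P\big| .
\end{equation}

Let $p$ be a point where $P$ attains its maximum. We claim that
\begin{equation}\label{hopf}
|\dv(\adj\,\nabla P)|\le C\,|\nabla P|\qquad\text{near }p .
\end{equation}
If $T(p)\ne0$, this is immediate from \eqref{ineq}. If $T(p)=0$, then at $p$ we have
$\nu=\pm1$ and $D=\lambda^2$, and the Hessian of $P$ is
$(\nu/\lambda)\,S(\lambda-S)$. It is semidefinite, so the principal curvatures at $p$
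are both at least $\lambda$ or both at most $\lambda$. They are positive with product
$\lambda^2$, hence both equal $\lambda$. Thus $\|S-\lambda\|=O(r)$, where $r$ is the
distance to $p$. On the other hand, $\nabla T=\nu S$ is invertible at $p$, so near $p$
the norm $|T|$ is at least a positive multiple of $r$. Dividing \eqref{ineq} by $|T|$
gives \eqref{hopf} on a punctured neighbourhood of $p$, and at $p$ by continuity.

By the strong maximum principle, the set where $P$ attains its maximum is open. It is
also closed, so $P$ is constant and $\adj T=\lambda T$. Where $T\neq0$, this says that
$S$ has the eigenvalue $\lambda$ on $T^\perp$ and the eigenvalue
$D/\lambda=\lambda+\eps|T|^2/\lambda$ on $T$. Where $T=0$, we saw above that
$S=\lambda\,\mathrm{Id}$, every point being now a maximum of $P$. Therefore
\begin{equation}\label{shape}
SX=\lambda X+\frac{\eps}{\lambda}\,\ip{T}{X}\,T\qquad\text{on all of }\Sigma .
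\end{equation}

It remains to see that \eqref{shape} determines the surface. Let $q$ be a minimum
point of $h$. There $T=0$ and $\nu S\geq0$, so $N(q)=\xi$. Let $\gamma$ be a unit speed
geodesic of $\Sigma$ issuing from $q$, and put $\alpha=\psi\circ\gamma$ and
$n=N\circ\gamma$. If $\overline\nabla$ is the connection of $\MR$, then \eqref{shape}
gives
\[
\overline\nabla_{\alpha'}\alpha'=\Big(\lambda+\frac\eps\lambda\ip{\alpha'}{\xi}^2\Big)n,
\qquad
\overline\nabla_{\alpha'}n=-\lambda\alpha'-\frac\eps\lambda\ip{\alpha'}{\xi}\big(\xi-\ip{n}{\xi}n\big).
\]
This system of ordinary differential equations for $(\alpha,n)$ does not involve
$\Sigma$. The initial data are $\alpha(0)=\psi(q)$, $n(0)=\xi$, and an arbitrary
horizontal unit vector $\alpha'(0)$. Since the geodesics from $q$ cover $\Sigma$, the
set $\psi(\Sigma)$ depends only on $K$ and on the point $\psi(q)$.

All of this applies to $\Sigma_K$ as well. After an isometry of $\mathbb M^2(\eps)$
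and a vertical translation, $\psi(q)$ is the lowest point of $\Sigma_K$, and then
$\psi(\Sigma)=\Sigma_K$. Finally, $\psi:\Sigma\to\Sigma_K$ is a local isometry from a
compact surface to a sphere. So it is a covering, and hence an isometry.
\end{proof}

Lemma \ref{lem:div} also settles the remaining positive values of $K$ in $\SR$. The
next statement is not needed elsewhere. It is known for $K<1$ (see \cite{TU}), and when
$\nu$ does not change sign \cite{AAA}. The proof uses a weighted form of the integral
formula of Torralbo and Urbano \cite{TU}.

\begin{proposition}\label{slices}
A complete surface of constant curvature $K\in(0,1]$ in $\SR$ is a slice
$\mathbb S^2\times\{t\}$.
\end{proposition}

\begin{proof}
Passing to the universal cover, we may assume that $\Sigma$ is compact and has a global
unit normal. At a minimum of $h$ we have $\nu^2=1$ and $\nu S\ge0$, so $K-1=D\ge0$
there. Hence $K=1$, $\lambda=0$ and $D=|T|^2$. Thus $\dv V=\nu|T|^2$ and
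$\ip{\nabla\nu}{V}=-|T|^4$, and for $\delta>0$,
\[
\dv\frac{\nu V}{\sqrt{1+\delta-\nu^2}}
=\frac{\nu^2|T|^2}{(|T|^2+\delta)^{1/2}}-\frac{(1+\delta)|T|^4}{(|T|^2+\delta)^{3/2}} .
\]
As $\delta\to0$ the right side converges boundedly to $\nu^2|T|-|T|=-|T|^3$. By the
divergence theorem $\int_\Sigma|T|^3=0$. So $h$ is constant, and $\psi$ is a covering
of a slice, hence an isometry onto it.
\end{proof}

\section{The Hilbert type theorem.}

Now let $K<\min\{0,\eps\}$, and let $\Sigma$ be simply connected and oriented. Denote
by $J$ the rotation by $\pi/2$ in its tangent planes. Any three tangent vectors satisfy
\begin{equation}\label{alg}
\ip{Z}{Y}X-\ip{Z}{X}Y=-\ip{JX}{Y}\,JZ .
\end{equation}
Indeed, both sides are skew in $X,Y$, and they agree when $|X|=1$ and $Y=JX$.

By \eqref{gauss}, $D$ lies between the negative constants $K$ and $K-\eps$. So
$\tau=\sqrt{-D}$ is smooth and bounded away from zero. The operator $J^{-1}S$ has trace
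$0$ and determinant $-\tau^2$, hence eigenvalues $\pm\tau$. Its eigenlines are the
asymptotic directions. To normalize them we use the form introduced in \cite{AEG1},
\[
A=I+c\,dh^2,\qquad c=\frac{\eps}{K-\eps}.
\]
Its eigenvalues with respect to $I$ are $1$ and $1+c|T|^2=D/(K-\eps)$, which lie
between two positive constants. Since $\Sigma$ is simply connected, there are global
vector fields $X,Y$ with
\[
SX=\tau JX,\qquad SY=-\tau JY,\qquad A(X,X)=A(Y,Y)=1,\qquad W:=\ip{JX}{Y}>0 .
\]
Their lengths $|X|$ and $|Y|$ are bounded above and below by positive constants.

\begin{lemma}\label{lem:net}
The fields $X$ and $Y$ commute, and
$\nabla_XY=\nabla_YX=\dfrac{\eps\nu W}{\tau}\,T$.
\end{lemma}

\begin{proof}
Take local coordinates $(u,v)$ such that $\partial_u$ and $\partial_v$ are positive
multiples of $X$ and $Y$, and let $w=\ip{J\partial_u}{\partial_v}$. By \eqref{alg}, the
Codazzi equation reads
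$\nabla_{\partial_u}(-\tau J\partial_v)-\nabla_{\partial_v}(\tau J\partial_u)=-\eps\nu w\,JT$,
that is,
\[
2\tau\,\nabla_{\partial_u}\partial_v+\tau_u\partial_v+\tau_v\partial_u=\eps\nu w\,T .
\]
Differentiating $\tau^2=\eps\nu^2-K$ and using $\nabla\nu=-ST$, we get
$\tau_u=\eps\nu\ip{JT}{\partial_u}$ and $\tau_v=-\eps\nu\ip{JT}{\partial_v}$. So
$\tau_u\partial_v+\tau_v\partial_u=-\eps\nu w\,T$, by \eqref{alg} with $Z=JT$. Hence
\begin{equation}\label{mixed}
\nabla_{\partial_u}\partial_v=\nabla_{\partial_v}\partial_u=\frac{\eps\nu w}{\tau}\,T .
\end{equation}
Together with \eqref{T} and \eqref{gauss}, this gives
\[
h_{uv}=\nu\ip{S\partial_u}{\partial_v}+\ip{T}{\nabla_{\partial_u}\partial_v}
=\frac{\nu w}{\tau}\,(\tau^2+\eps|T|^2)=(\eps-K)\,\frac{\nu w}{\tau}.
\]
Thus $\nabla_{\partial_v}\partial_u+c\,h_{uv}T=0$, and
\[
\partial_v\big(A(\partial_u,\partial_u)\big)
=2\ip{\nabla_{\partial_v}\partial_u+c\,h_{uv}T}{\partial_u}=0 .
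\]
In the same way $\partial_u\big(A(\partial_v,\partial_v)\big)=0$. We can therefore
reparametrize $u$ and $v$ separately so that $\partial_u=X$ and $\partial_v=Y$, and
then \eqref{mixed} is the assertion.
\end{proof}

\begin{theorem}\label{hilbert}
No complete surface of constant Gaussian curvature $K$ can be isometrically immersed
in $\HR$ if $K<-1$, or in $\SR$ if $K<0$.
\end{theorem}

\begin{proof}
Suppose that such an immersion exists. Passing to the universal cover, we may assume
that $\Sigma$ is the hyperbolic plane of curvature $K$, which has infinite area.

The fields $X,Y$ are bounded, hence complete, and they commute. Their flows define an
action of $\R^2$ on $\Sigma$. All orbits are open, because $X$ and $Y$ are independent,
so there is only one. An orbit map is thus a surjective local diffeomorphism
$\R^2\to\Sigma$ taking $\partial_u,\partial_v$ to $X,Y$. We pull everything back to
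$\R^2$. The area of the square $Q_r=[-r,r]^2$ for the induced metric is
\[
a(r)=\iint_{Q_r}W\,du\,dv .
\]
By surjectivity $a(r)\to\infty$, and since $W$ is bounded, $a(r)=O(r^2)$. Note that
$a'(r)$ is the sum of the integrals of $W$, in $du$ or $dv$, over the four sides of
$Q_r$.

Let $\omega\in(0,\pi)$ be the angle from $X$ to $Y$. Along a side $v=\pm r$, let
$\theta$ be a continuous angle from a parallel unit field to $X$. The total geodesic
curvature of this side is, up to sign, the increment of $\theta$. The angle from the
parallel field to $Y$ is $\theta+\omega$, so by Lemma \ref{lem:net}
\[
|(\theta+\omega)_u|\le\frac{|\nabla_XY|}{|Y|}\le\frac{W}{\tau|Y|}\le C\,W,
\]
with $C>0$ independent of $r$. The increment of $\omega$ is less than $\pi$ in absolute
value. Hence the total geodesic curvature of the side is at most
$\pi+C\int_{-r}^rW\,du$ in absolute value. Exchanging $X$ and $Y$ gives the same
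estimate on the sides $u=\pm r$. The four exterior angles are less than $\pi$, so the
Gauss--Bonnet formula for $Q_r$ yields
\[
|K|\,a(r)\le\big(4\pi+C\,a'(r)\big)+4\pi-2\pi=6\pi+C\,a'(r).
\]
Thus $f=|K|\,a-6\pi$ satisfies $f'\ge(|K|/C)f$. Since $f$ is positive for large $r$, it
grows at least exponentially. This contradicts $a(r)=O(r^2)$.
\end{proof}

The argument of \cite{AEG1} needs the curvature of $A$ to stay away from zero, which is
not guaranteed in $\SR$ when $-1\le K<0$. Here only the curvature of $I$ enters, and
this is why that range needs no separate treatment. Compact surfaces in that range were
already excluded in \cite{TU}.

Both bounds in Theorem \ref{hilbert} are sharp, as the slices of $\HR$ and the vertical
cylinders of $\SR$ show. Together with \eqref{model} and Proposition \ref{slices}, it
follows that $\SR$ contains a complete immersed surface of constant curvature $K$ if
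and only if $K=0$ or $K\ge1$.

\end{document}
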